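\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{center}
{\Large\bf SYZYGIES OF GENERAL RANK TWO BUNDLES\\[1mm]
OF ODD DETERMINANT OVER $\PP^3$}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

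\vspace{3mm}

{\bf Abstract:} Let $M(p)$ be the component of the moduli space of stable rank $2$ bundles on $\PP^3$ with $c_1=-1$, $c_2=2p$ which contains the general bundle associated to $p+1$ disjoint conics. We compute the minimal free resolution of the general $[E]\in M(p)$ for all but finitely many $p$: it is the smallest one allowed by the Hilbert function. We obtain the same conclusion for the ideal of a general union of sufficiently many lines, or of sufficiently many conics.

\section{Introduction}

A stable rank $2$ bundle $E$ on complex $\PP^3$ with $c_1=-1$ has even second Chern class $c_2=2p$. The basic examples are the bundles such that a section of $E(2)$ vanishes on $p+1$ disjoint conics (see \cite{Har78}). The general one lies in a unique component of the moduli space, which we call $M(p)$. This component is the counterpart, for odd determinant, of the moduli space of instanton bundles.

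Hartshorne and Hirschowitz constructed in \cite{HH82b} bundles with natural cohomology for $c_1=0$, $c_2>0$ and for $c_1=-1$, $c_2=2p\ge 6$. This gives the Hilbert function of the module $H^0_*(E)$, and the next problem is to find its minimal free resolution. We say that the resolution is the {\em expected} one if no degree occurs in two different steps. Rahavandrainy solved the problem for instantons in \cite{Rah97}. For $c_1=-1$ he treated in \cite{Rah10} the range
\begin{equation}\label{known}
2p>\frac{(s+2)(2s^2+3s-1)}{6s+7},
\end{equation}
where $s$ is the first degree in which $E$ has sections. This is a range in which no linear syzygy among the sections of degree $s$ is expected, and it contains about one third of the values of $p$. To our knowledge the problem was open in the remaining range. We solve it, up to finitely many values of $p$, in Section 5 (see Theorem \ref{main}).

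\vspace{3mm}

\noindent{\bf Theorem A:} {\em There is $p_0$ with the following property. Let $p\ge p_0$, let $[E]\in M(p)$ be general, and let $s$ be the least positive integer with $(s+1)(s+2)>6p$. Then the minimal free resolution of $H^0_*(E)$ sheafifies to
\begin{equation}\label{shape}
0\to\begin{matrix}\OO(-s-2)^{a_2}\\ \oplus\\ \OO(-s-3)^{b_2}\end{matrix}
\to\begin{matrix}\OO(-s-1)^{a_1}\\ \oplus\\ \OO(-s-2)^{b_1}\end{matrix}
\to\begin{matrix}\OO(-s)^{a_0}\\ \oplus\\ \OO(-s-1)^{b_0}\end{matrix}
\to E\to 0,
\end{equation}
where $a_1b_0=a_2b_1=0$ and
\begin{align*}
a_0&=(2s+3)\left(\tfrac16(s+1)(s+2)-p\right),\\
a_1-b_0&=\tfrac12(s+2)(2s^2+3s-1)-p(6s+7),\\
a_2-b_1&=\tfrac12 s(2s^2+5s+1)-p(6s+5),\\
b_2&=(2s+1)\left(p-\tfrac16 s(s+1)\right).
\end{align*}}

The same question can be asked for curves. A general union of lines has maximal rank by \cite{HH82a}, and Id\`a determined the generators of its ideal in \cite{Ida90}. For the postulation of disjoint conics see \cite{Bal86}. Ballico proved in \cite{Bal98} that a general connected curve of fixed genus and large degree has the expected resolution. In Section 4 (see Corollary \ref{curves}) we show

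\vspace{3mm}

\noindent{\bf Theorem B:} {\em For all sufficiently large $k$, the ideal of a general union of $k$ lines in $\PP^3$ has the expected resolution, and so does the ideal of a general union of $k$ conics.}

\vspace{3mm}

Some restriction on $k$ is necessary, by Example \ref{four}. We have not computed the thresholds in Theorems A and B, and the finitely many values below them are not decided here. Both theorems rest on an interpolation result (see Theorem \ref{interp}), of which the following is a particular case.

\vspace{3mm}

\noindent{\bf Theorem C:} {\em There are constants $t_0$ and $B$ with the following property. Let $F$ be $\Omega(1)$ or $T(-1)$, and let $X\subseteq\PP^3$ be a general union of lines, conics and points. If $t\ge t_0$ and $|\chi(\II_X\otimes F(t))|\ge B$, then $H^0F(t)\to H^0F(t)_{|X}$ has maximal rank.}

\vspace{3mm}

We use the Horace method on a smooth quadric, with the collisions of lines introduced in \cite{HH82a}. The translation of syzygies into the cohomology of twisted differential forms is standard (see \cite{Ida90}, \cite{HS96}). Three features make the induction short. We specialize about the same number of lines into both rulings, and carry the resulting grid of points to the next step. We do interpolation on the quadric along twisted cubics and their degenerations. Finally, a congruence modulo $3$ keeps the relevant Euler characteristics away from zero, so that no initial case has to be checked. The passage from curves to bundles uses non locally free sheaves of the kind considered in \cite{HH82b} and \cite{JMT18}.

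\section{Generalities about resolutions and specializations}

Here we reduce our statements to cohomological ones and describe the degenerations that we use.

\begin{nota}\label{notation}
We write $\OO$, $\Omega$, $T$ for the structure sheaf and the cotangent and tangent bundles of $\PP^3$. The letter $F$ stands for one of
\[ \OO,\qquad \Omega(1),\qquad T(-1)\simeq\Omega^2(3). \]
We put $F_t=F(t)$, $\rho=\operatorname{rk}F$, $\epsilon=c_1(F)$ and $v=\rho(t+1)+\epsilon$. Then $\chi(F_t)=\rho t^3/6+O(t^2)$. The Euler characteristic of $F_t$ is $v$ on a line and $2v-\rho$ on a conic.

The bundle $F(1)$ is $0$-regular, and $F$ is a subbundle of a sum of copies of $\OO(1)$. By the Euler sequence, the restriction of $F$ to a twisted cubic is $\OO_{\PP^1}(\epsilon)^\rho$. All constants implied by $O(\ )$ are absolute.
\end{nota}

\begin{defn}
A coherent sheaf $\GG$ is {\em acyclic} if all its cohomology vanishes. It is {\em natural} if $H^i\GG=0$ for $i\ge2$ and $h^0\GG\cdot h^1\GG=0$.
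\end{defn}

Both properties are open in flat families.

\begin{prop}\label{criterion}
Let $E\ne0$ be a torsion free sheaf on $\PP^3$. Suppose that $E\otimes F_t$ is natural for the three bundles $F$ and all $t\ge t_1$, and that $H^0E(t_1+1)=0$. Let $s$ be the least integer with $H^0E(s)\neq0$. Then $H^0_*(E)$ has a minimal resolution of the shape (\ref{shape}), with $a_1b_0=a_2b_1=0$ and
\[ a_0=\chi(E(s)),\quad a_1-b_0=\chi(E\otimes\Omega(s+1)),\quad a_2-b_1=\chi(E\otimes T(s-2)). \]
\end{prop}

\noindent{\bf Proof.} Since $s\ge t_1+2$, the groups $H^1E(s)$, $H^2E(s-1)$ and $H^3E(s-2)$ vanish. So $H^0_*(E)$ is $(s+1)$-regular. It has depth at least $2$, and this gives the shape. Now compute the Betti numbers by Koszul homology, using
\[ 0\to\Omega^i(i)\to\Lambda^iH^0\OO(1)\otimes\OO\to\Omega^{i-1}(i)\to0 \]
and $H^1E(s)=0$. For $i=1,2$ one finds $a_i=h^0(E\otimes\Omega^i(s+i))$ and $b_{i-1}=h^1(E\otimes\Omega^i(s+i))$. \qed

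\vspace{3mm}

In a bounded family the hypothesis involves only finitely many values of $t$, by Serre vanishing. Hence, for the general member of an irreducible family, each pair $(F,t)$ can be treated separately.

We fix a smooth quadric $Q$. Let $\KK$ be a subsheaf of a vector bundle $W$. Its {\em trace} $\Tr\KK$ is its image in $W_{|Q}$, and its {\em residual} is $\Res\KK=(\KK:\II_Q)\subseteq W$. There is an exact sequence
\begin{equation}\label{horace}
0\to\Res\KK\otimes F_{t-2}\to\KK\otimes F_t\to\Tr\KK\otimes F_t\to0 .
\end{equation}
If the outer terms are natural and their Euler characteristics do not have opposite signs, then the middle term is natural. For $\KK=\II_X$ we speak of the trace and the residual of the scheme $X$.

\begin{lemma}\label{limit}
Consider a one-parameter family of disjoint lines and conics, tending to lines and (possibly reducible) conics $Y_1,\dots,Y_r$. Suppose that any two of the $Y_i$ meet in finitely many points, and that near each such {\em crossing} $\bigcup Y_i$ consists of two lines. Then the flat limit has ideal $\II_{Y_1}\cdots\II_{Y_r}$. Moreover:
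\begin{itemize}
\item[(i)] At a crossing of two lines contained in $Q$, the trace is the reduced union of the lines and the residual is the reduced point.
\item[(ii)] At a crossing $P\in Q$ of two lines transversal to $Q$, the trace is the double point of $Q$ with ideal $\mathfrak m_{Q,P}^2$ and the residual is the reduced union of the lines.
\item[(iii)] At the singular point of a conic $Y_i$ with one line in $Q$ and the other transversal to $Q$, the trace is the first line and the residual is the second.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} The ideal of the limit contains the product. At a crossing the product is $(x,z)(y,z)=(xy,xz,yz,z^2)$, which has colength one in $(z,xy)$. So the product has the same Hilbert polynomial as the ideal of the limit, and they agree.

For (i) and (ii) we may take $z$, respectively $x+y$, as a local analytic equation of $Q$. For (iii) we may take $Q=\{z=0\}$ and $\II_{Y_i}=(y,xz)$. The assertions are then immediate. \qed

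\begin{lemma}\label{gap}
The following quantities tend to infinity with $t$, uniformly in $k\in\ZZ$:
\begin{itemize}
\item[(i)] $|\chi(F_t)-kv|$, if $\rho=3$;
\item[(ii)] $|\chi(F_t)-k(2v-\rho)|$, for all three bundles $F$;
\item[(iii)] $|\chi(F_t)+\chi(F_{t-1})-k(2v+\rho)|$, if $\rho=3$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Put $\gamma=2v-\rho$ and $\lambda=2v+\rho$. For $\rho=3$ we have
\begin{align*}
54\,(\chi(F_t)-kv)&=v\,[v^2+9v+6-54k]-36+20\epsilon,\\
432\,(\chi(F_t)-k\gamma)&=\gamma\,[\gamma^2+27\gamma+159-432k]-27+160\epsilon,\\
216\,(\chi(F_t)+\chi(F_{t-1})-k\lambda)&=\lambda\,[\lambda^2-57-216k]+160\epsilon .
\end{align*}
None of $v,\gamma,\lambda$ is divisible by $3$, so the square brackets are nonzero integers. For $F=\OO$ we have $48(\chi(F_t)-k\gamma)=\gamma[\gamma^2+9\gamma+23-48k]+15$, and the bracket is odd. \qed

\section{Useful facts about points on a quadric}

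Lines of $Q$ of class $(1,0)$ will be called {\em vertical}, and lines of class $(0,1)$ {\em horizontal}. A conic meets $Q$ in four coplanar points, so we must allow some special position.

\begin{defn}
A {\em blocked set}, in $\PP^3$ or in $Q$, is a finite set divided into blocks, each made of at most four coplanar points. For given sizes of the blocks, such sets form an irreducible family.
\end{defn}

Blocks with at most three points are subject to no condition. A subset of a general blocked set is again a general blocked set.

\begin{lemma}\label{blocks}
Let $\GG$ be a torsion free sheaf on $Q$, let $D_1,\dots,D_r\subseteq Q$ be distinct irreducible curves, and let $n=\sum n_i$ with $0\le n_i\le\lfloor n/4\rfloor$. Suppose that $\II_Z\cdot\GG$ is acyclic whenever $Z$ consists of $n_i$ points on each $D_i$, chosen outside a fixed finite set. Then $\II_Z\cdot\GG$ is natural for every general blocked set $Z\subseteq Q$.
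\end{lemma}

\noindent{\bf Proof.} The hypothesis gives $H^2\GG=0$. Removing points preserves the vanishing of $H^1$, and adding points preserves the vanishing of $H^0$. So we may assume $|Z|=n$. After specializing, we may also assume that $Z$ has $b=\lfloor n/4\rfloor$ blocks of four points.

List the curves in order, repeating $D_i$ exactly $n_i$ times, and distribute the first $4b$ entries cyclically among the $b$ blocks. Each block receives four distinct curves. Specialize it by taking one point on each of them in a general plane. Put the remaining points, at most three, on the remaining entries. We obtain a set as in the hypothesis. \qed

\begin{nota}
Let $(\eta_1,\eta_2)$ be $(1,0)$, $(0,0)$, $(0,1)$ for $F=\OO$, $\Omega(1)$, $T(-1)$ respectively. We set
\[ A=F_{|Q}(-\eta_1,-\eta_2),\qquad A_{x,y}=A(2x+y,\,x+2y). \]
The Euler sequences show that $A$ and $A(-2,-1)$ are acyclic. Hence $A_{|C}$ is acyclic for every curve $C$ of class $(2,1)$. On a smooth curve of class $(1,2)$ the bundle $A$ restricts to $\OO_{\PP^1}(e)^\rho$, with $e=-2,-1,0$ respectively. Finally $\chi(A_{x,y})=\rho f(x,y)$, where
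\[ f(x,y)=2x^2+5xy+2y^2+2x+(e+3)y . \]
\end{nota}

\begin{prop}\label{trace}
Let $x,y,m\ge1$ and $q\ge0$ be integers with
\[ y\ge10,\qquad q\le x\le 2y,\qquad m\le 2y,\qquad m+q+2\le 2x . \]
Let $Z_0\subseteq Q$ be a set lying on $m$ vertical lines, with at most $m$ points on each. Let $Z$ be the union of $Z_0$, of $q$ general double points of $Q$ and of a general blocked set. Then $\II_Z\otimes A_{x,y}$ is natural.
\end{prop}

\noindent{\bf Proof.} Choose curves $C_1,\dots,C_x$ of class $(2,1)$ without common components, each made of two vertical lines and a general horizontal line. We take $C_1$ general. The $2x-2$ vertical lines of the other curves include the $m$ given lines, and $q$ further lines. Specialize the double points to the intersections of these $q$ lines with the horizontal line of $C_1$. Choose also general curves $\Gamma_1,\dots,\Gamma_y$ of class $(1,2)$.

We take traces and residuals on $Q$ with respect to $C_1,\dots,C_x$, $\Gamma_y,\dots,\Gamma_1$, in this order, adding points on each curve. The added points avoid $Z_0$, the double points and all intersections of two components.

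When we reach $C_i$ the bundle is $A\otimes L$, with $L=\OO_Q(2x'+y,\,x'+2y)$ and $x'=x-i+1$. The scheme already present cuts on $C_i$ a divisor supported at smooth points. Its degree is at most $m\le 2y$ on a vertical component. On the horizontal component its degree is $2q\le 2x$ if $i=1$, and zero otherwise. So we can add points until the divisor has the same degree as $L$ on each component. Since $C_i$ is a tree of lines, the trace is then $A_{|C_i}$, which is acyclic.

After $C_x$ no point is left. When we reach $\Gamma_j$ the bundle is $A_{0,j}$, with restriction $\OO_{\PP^1}(4j+e)^\rho$. We add $4j+e+1$ points, and the trace is acyclic. The last residual is $A$, which is acyclic too.

At most $5y$ points were added on any one irreducible curve, and at least $2y^2+y\ge20y$ in all. Now Lemma \ref{blocks} applies. \qed

\begin{rem}
Some balance between the two degrees is necessary. The bundle $\Omega(1)_{|Q}(\alpha,\beta)$ contains $\OO_Q(\alpha-1,\beta)^2$, whose sections survive any $\alpha(\beta+1)-1$ points. The expected number of points needed to kill all sections is $\alpha\beta+\frac23(\alpha+\beta)$, which is smaller when $\alpha>2\beta+3$. Specializing lines into a single ruling would lead to $\alpha\approx3\beta$. This is why we use both rulings in Section 4.
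\end{rem}

For $F=\OO$ a single ruling is enough to get a rough estimate. Sharper statements are in \cite{HH82a} and \cite{Bal86}, but the following is all we need.

\begin{lemma}\label{rough}
There is a constant $K$ such that, for a general union $Y$ of lines and conics of total degree $d$, the following holds.
\begin{itemize}
\item[(i)] If $6d\ge(t+10)^2$, then $H^0\II_Y(t)=0$.
\item[(ii)] If $t\ge K+10$ and $6d\le(t-K)^2$, then $H^1\II_Y(t)=0$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} For $a\le d/2$, specialize $a$ components so that each has exactly one line in $Q$, this line being vertical. The residual is a general union of lines and conics of degree $d-a$. The trace of $\II_Y(t)$ is $\II_Z(t-a,t)$, where $Z$ is a general blocked set with $2d-3a\le|Z|\le2d$. If $t<a$ the trace has no sections. If $t\ge\max(a,3)$ it is natural, by Lemma \ref{blocks} applied to $t+1$ horizontal lines with $t-a+1$ points on each. We use (\ref{horace}) and induction on $t$.

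(i) This is clear for $t<0$. For $t\ge0$ put $u=t+10$ and $a=\lfloor(2u-2)/3\rfloor$. Then $a\le d/2$ and $6(d-a)\ge(u-2)^2$. Also $t-a+1\le(t-13)/3$ and $|Z|\ge(t^2+14t)/3$. So the trace has no sections.

(ii) Choose $K\ge1$ such that $H^1\II_Y(t)=0$ for $t\ge K$ and $d\le20$. This settles the cases where $u=t-K$ is $10$ or $11$. Let $u\ge12$. Adding lines, we may assume $d=\lfloor u^2/6\rfloor$. Take $a=d-\lfloor(u-2)^2/6\rfloor$. Then $a\le d/2$ and $a\le2t/3$. Hence $(t-a+1)(t+1)\ge t^2/3\ge|Z|$, and the trace has no $H^1$. \qed

\section{Unions of lines and conics}

This section contains the main induction. We begin with the class of schemes on which it runs.

\begin{defn}\label{config}
A {\em configuration} $X\subseteq\PP^3$ is a disjoint union of the following parts:
\begin{itemize}
\item[(a)] {\em free} components, which are lines or smooth conics;
\item[(b)] a {\em grid} $\{V_i\cap H_j:(i,j)\in I\}$, where $V_1,\dots,V_m$ are vertical lines, $H_1,\dots,H_m$ are horizontal lines and $I\subseteq\{1,\dots,m\}^2$ (these lines are not part of $X$);
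\item[(c)] $q$ {\em marked} components, each of which is either a line meeting a prescribed one among the $V_i$ and $H_j$, or a reducible conic with singular point on $Q$;
\item[(d)] a blocked set of $z$ points of $\PP^3$.
\end{itemize}
We denote by $d$ the total degree of the free and marked components. We say that $X$ is {\em $t$-admissible} if
\[ q\le t^{2/3},\qquad m\le0.45\,t,\qquad |I|\ge m^2-0.01\,t^2,\qquad z\le0.35\,t^2 . \]
\end{defn}

Configurations with given discrete data form an irreducible family. For $t\ge1$ the groups $H^2$ and $H^3$ of $\II_X\otimes F_t$ vanish.

\begin{lemma}\label{far}
Let $t$ be large and let $X$ be a general $t$-admissible configuration with $|6d-t^2|>0.01\,t^2$. Then $\II_X\otimes F_t$ is natural.
\end{lemma}

\noindent{\bf Proof.} If $6d>1.01\,t^2$, the free components lie on no surface of degree $t+1$, by Lemma \ref{rough}. Hence $H^0(\II_X\otimes F_t)=0$.

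Let $6d<0.99\,t^2$, and let $X'$ be $X$ without its marked components. Choose $r=3y+1$ between $0.997\,t$ and $0.998\,t$, and specialize the blocked set into $Q$. The residual of $\II_{X'}(r)$ has no $H^1$, by Lemma \ref{rough}. The trace consists of at most $(0.45^2+0.33+0.35)t^2<r^2$ points. It has no $H^1$, by Proposition \ref{trace} with $F=\OO$ and $x=y+1$. So $\II_{X'}$ is $(r+1)$-regular.

If $C$ is a plane curve of degree $\delta\le2$ disjoint from $X'$, the Koszul complex gives
\[ 0\to\II_{X'}(-1-\delta)\to\II_{X'}(-1)\oplus\II_{X'}(-\delta)\to\II_{X'\cup C}\to0 . \]
Thus each marked component raises the regularity by at most $2$, and $\II_X$ is $t$-regular. As $F(1)$ is locally free and $0$-regular, $\II_X\otimes F_t$ has no higher cohomology. \qed

\begin{thm}\label{interp}
There are constants $t_0$ and $B$ such that $\II_X\otimes F_t$ is natural for every $t\ge t_0$ and every general $t$-admissible configuration $X$ with $|\chi(\II_X\otimes F_t)|\ge B$.
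\end{thm}

\noindent{\bf Proof.} Fix $t_0$ so large that Lemma \ref{far} and the estimates below hold for $t\ge t_0$. These do not involve $B$. By the lemma we may assume
\begin{equation}\label{near}
|6d-t^2|\le0.01\,t^2 .
\end{equation}
For $t=t_0$ and $t=t_0+1$, only finitely many admissible discrete data satisfy (\ref{near}). Let $B$ be an integer exceeding all the corresponding values of $|\chi|$. The statement then holds in these two degrees.

Let $t\ge t_0+2$. We will specialize $X$ so that the trace term in (\ref{horace}) is acyclic and the residual is a general $(t-2)$-admissible configuration. The residual term then has the same Euler characteristic as the middle term, and the theorem follows by induction.

\vspace{2mm}

\noindent{\em Choice of the numbers.} Put $M=|I|+z+2d$. By admissibility and (\ref{near}),
\begin{equation}\label{M}
0.33\,t^2\le M\le0.89\,t^2,\qquad M\ge m^2+0.32\,t^2 .
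\end{equation}
Put $\sigma=-1$ if $X$ has at least $t$ free conics, and $\sigma=1$ otherwise. For integers $x,y$ set
\[ a=t+\eta_1-2x-y,\qquad b=t+\eta_2-x-2y,\qquad g=f(x,y)+2(a+b), \]
so that $F_{t|Q}(-a,-b)=A_{x,y}$.

\noindent{\em Claim:} There are $x,y=\frac13\sqrt M+O(\sqrt t)$ such that $q':=\sigma(g-M)$ satisfies
\[ t^{3/5}\le q'\le2t^{3/5},\qquad q'\equiv a+b\pmod2 . \]

\noindent{\em Proof of the Claim:} Modulo $2$, the function $g+a+b$ is $xy$ plus an affine function, so it takes both values. Hence the congruence holds on a coset of $2\ZZ^2$, and we stay in this coset. With $n=x+y$ and $w=x-y$ we have
\[ g=\tfrac14(9n^2-w^2)+4t+\ell(n,w), \]
where $\ell$ is an affine function depending only on $F$. Let $M'=M+\frac32\sigma t^{3/5}$. Start in $\{0,1\}^2$ and move by steps $(2,2)$ until $g\ge M'$. At that point $g-M'=O(t)$ and $n=\frac23\sqrt{M'}+O(1)$. Then move by steps $(2,-2)$ until $g<M'$. This happens with $w=O(\sqrt t)$, and each of these steps changes $g$ by $O(\sqrt t)$. So we end with $g=M'+O(\sqrt t)$, which proves the Claim.

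\vspace{2mm}

We get $a,b=t-\sqrt M+O(\sqrt t)$. From (\ref{M}) and $m\le0.45\,t$ it follows that
\begin{equation}\label{sizes}
0.05\,t\le a,b\le0.43\,t,\qquad |a-b|\le q',\qquad 2x,\,2y\ge m+0.01\,t .
\end{equation}
For the last inequality, note that $\frac49M-m^2\ge0.029\,t^2$.

\vspace{2mm}

\noindent{\em The specialization.} Move the blocked set into $Q$. Specialize each marked conic to the two lines of $Q$ through its singular point. Let $q_0$ be the number of these conics. The grid and the marked lines are not moved. For the free components there are two cases.

If $\sigma=1$, there are more than $t^2/7$ free lines. Make $a-q_0$ of them vertical and $b-q_0$ horizontal. Among the others choose $q'$ pairs, and let the two lines of each pair meet at a general point of $Q$.

If $\sigma=-1$, put $h_\pm=\frac12(q'\pm(a-b))$. These are nonnegative integers. Specialize $a-q_0-h_+$ free conics to reducible conics contained in $Q$. Specialize $h_+$ free conics to the union of a vertical line and a general line meeting it. Do the same for $h_-$ free conics with horizontal lines.

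All remaining choices are general. In both cases $Q$ now contains a curve $R$ made of $a$ vertical and $b$ horizontal lines. Lemma \ref{limit} describes the limit scheme.

\vspace{2mm}

\noindent{\em The trace.} It is the disjoint union of $R$ and a finite scheme $Z$. The curves not contained in $Q$ have total degree $d-a-b$. If $\sigma=1$, each of the $q'$ pairs gives a double point, of length $3$, in place of two simple points. If $\sigma=-1$, then $q'$ of the intersection points with $Q$ are absorbed by $R$. Therefore
\[ \operatorname{length}Z=|I|+z+2(d-a-b)+\sigma q'=f(x,y), \]
and the trace term $\II_Z\otimes A_{x,y}$ has Euler characteristic zero.

Let $Z_0$ consist of the old grid and of the points where the marked lines meet their prescribed lines. It lies on at most $m+q$ vertical lines, with at most $m+q$ points on each. The rest of $Z$ consists of at most $q'$ general double points and a general blocked set. By (\ref{sizes}), Proposition \ref{trace} applies, so the trace term is acyclic.

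\vspace{2mm}

\noindent{\em The residual.} The old grid and the blocked set disappear, and the old marked lines become general lines. The crossings in $R$ form a new grid, with $m'=\max(a,b)$ and at least $ab-t=m'^2-O(t^{3/2})$ points. There are $q'$ new marked components, which are conics if $\sigma=1$ and lines if $\sigma=-1$. This is a general configuration, and it is $(t-2)$-admissible by the Claim and (\ref{sizes}). \qed

\begin{rem}\label{scalar}
For $F=\OO$ the condition $|\chi|\ge B$ can be dropped if at least $2B$ points of the blocked set lie in blocks of size at most three. Indeed, if $|\chi|<B$, remove $2B$ such points and apply the theorem. Then put them back one at a time: a general point imposes one condition on any nonzero space of forms.
\end{rem}

\begin{cor}\label{curves}
Let $Y$ be a general union of $k$ lines, or of $k$ conics. For $k$ large, the ideal of $Y$ has the expected resolution.
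\end{cor}

\noindent{\bf Proof.} For lines and $F=\OO$, the theorem of \cite{HH82a} says that $H^0\OO(t)\to H^0\OO_Y(t)$ has maximal rank for all $k$ and $t\ge0$. In all other cases apply Lemma \ref{gap} and Theorem \ref{interp} with $m=q=z=0$. We obtain $t_1$, independent of $k$, such that $\II_Y\otimes F_t$ is natural for $t\ge t_1$. For $k$ large $\chi(\II_Y(t_1+1))<0$, so Proposition \ref{criterion} applies. \qed

\begin{exa}\label{four}
The following exception is well known. Four general lines lie on $4$ independent cubics and $15$ independent quartics, so the cubics have a linear syzygy. But the cubics contain the two common transversals, and hence do not generate the ideal. Thus degree $4$ occurs both among the generators and among the relations.
\end{exa}

\section{From conics to vector bundles}

We now turn to Theorem A. Throughout this section $W=\OO\oplus\OO(-1)$.

\begin{defn}
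A {\em decoration} of a smooth conic $C$ is a nonzero map
\[ \iota=(\iota_1,\iota_2)\colon\OO_C(-2)\to W_{|C},\qquad \iota_1\in H^0\OO_C(2),\quad\iota_2\in H^0\OO_C(1). \]
To $p$ disjoint decorated conics we associate the sheaf
\[ \KK=\ker\Big(W\to\bigoplus\operatorname{coker}\iota\Big). \]
The decoration has {\em colour} $i$ if $\iota_i=0$. In that case the zeros of the other component are called the {\em satellites} of $C$. There are two of them for colour $1$ and four for colour $2$, and they can be chosen freely on $C$.
\end{defn}

The sheaves $\KK$ form an irreducible flat family. If $\iota$ vanishes nowhere, then $\operatorname{coker}\iota\simeq\OO_C(1)$. If every conic has a colour, then $\KK=\II_{X_1}\oplus\II_{X_2}(-1)$, where $X_i$ consists of the conics of colour $i$ and the satellites of the other conics.

\begin{prop}\label{smoothing}
For $p\ge1$, the general bundle associated to $p+1$ disjoint conics lies in a unique component $M(p)$ of the moduli space. The general sheaf $\KK$ is a flat limit of bundles of $M(p)$.
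\end{prop}

\noindent{\bf Proof.} Suppose that the decorations vanish nowhere. Let $Y$ be the union of the conics and $\NN=\OO_Y(1)$. We first show that $\Ext^2(\KK,\KK)=0$, using
\[ \Ext^1(\KK,W)\to\Ext^1(\KK,\NN)\to\Ext^2(\KK,\KK)\to\Ext^2(\KK,W). \]
The last group is dual to $H^1(\KK\otimes W^*(-4))=0$. As $\KK$ has homological dimension one, for any sheaf $\GG$ we have
\[ \mathcal Ext^1(\KK,\GG)=\mathcal Ext^2(\NN,\OO)\otimes\GG=\OO_Y(2)\otimes\GG . \]
The sheaf $\mathcal Hom(\KK,W)=W^*\otimes W$ has no $H^1$ or $H^2$. The same is true of $\mathcal Hom(\KK,\NN)$, which is an extension of the normal bundle of $Y$ by a quotient of $W^*\otimes\NN$. So the first arrow is $H^0W_{|Y}(2)\to H^0\OO_Y(3)$. It is surjective, because the corresponding map of sheaves is surjective with kernel $\OO_Y$. This proves the vanishing.

Now let $Y'=C_0\cup Y$ be a disjoint union of $p+1$ smooth conics. The extensions
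\[ 0\to\OO(-2)\to E\to\II_{Y'}(1)\to0 \]
are classified by $H^0\OO_{Y'}=\CC^{p+1}$. As $Y'$ varies they form an irreducible flat family. When all coordinates of the class are nonzero, $E$ is the stable bundle given by the Serre correspondence. The class $(1,0,\dots,0)$ gives the pullback of the Koszul sequence $0\to\OO(-2)\to W\to\II_{C_0}(1)\to0$. Its middle term is the kernel of a surjection $W\to\OO_Y(1)$, so it is one of the sheaves $\KK$ just considered.

Write all these sheaves as quotients of a fixed $\OO(-r)^N$, with $r$ large, by choosing bases of sections. The Quot scheme is smooth at those having $\Ext^2(E,E)=0$. Our two irreducible families meet at such a point, so they lie in the same component, and this is the only component through the general member of either. \qed

\begin{prop}\label{ranktwo}
There is $t_1$ such that $\KK\otimes F_t$ is natural for all $t\ge t_1$, all $p\ge0$ and general $\KK$.
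\end{prop}

\noindent{\bf Proof.} Let $t$ be large. The groups $H^2$ and $H^3$ vanish, and
\[ \chi:=\chi(\KK\otimes F_t)=\chi(F_t)+\chi(F_{t-1})-p(2v+\rho). \]
Removing a conic preserves the vanishing of $H^1$, and adding one preserves that of $H^0$. So we may assume $|\chi|\le2v+\rho$. Then $p=t^2/6+O(t)$.

\vspace{2mm}

\noindent{\em The specialization.} It depends on integers $y,e_1,e_2$, to be chosen below. Put
\[ x=y+\eta_1-\eta_2,\quad m_1=t+\eta_1-2x-y,\quad m_2=m_1-1,\quad c=p-m_1-m_2 . \]
Then $F_{t|Q}(-m_1,-m_1)=F_{t-1|Q}(-m_2,-m_2)=A_{x,y}$.

For $i=1,2$, give colour $i$ to $m_i$ conics and specialize them to general reducible conics in $Q$. Their union is a curve $R_i$. Fix two groups of four general vertical lines. For half of the conics of each colour (up to rounding), let the satellites tend to intersections of the horizontal component with lines of the first group. For the other half use the second group. We take the flat limit separately in the two summands of $W$, by Lemma \ref{limit}.

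The other $c$ conics remain general. Among them, $e_1$ get colour $2$ and $e_2$ get colour $1$, each with exactly one satellite on $Q$. The rest keep a general decoration. Call $\KK_0$ the limit sheaf.

\vspace{2mm}

\noindent{\em The numbers.} The sheaf $\Tr\KK_0\otimes F_t$ has finite colength in $A_{x,y}^{\oplus2}$. Its Euler characteristic is $\tau-\rho(e_1+e_2)$, where
\[ \tau=\rho\,(2f(x,y)-2m_1-4m_2-4c). \]
For $0\le y\le t$ we have $\tau=\rho(18y^2-4p)+O(t)$. So we can choose $y$ with $t^{3/2}\le\tau\le2t^{3/2}$. Then
\[ 3y=t/\sqrt3+O(\sqrt t),\qquad 0.42\,t\le m_i\le0.43\,t . \]

The sheaf $\Res\KK_0$ specializes further when we give colours to the remaining conics. Suppose that $c_i$ of the $c$ conics have colour $i$. We obtain $\II_{X_1}\oplus\II_{X_2}(-1)$, where $X_i$ is a general configuration. It consists of $c_i$ free conics, a grid of $m_i^2-m_i$ points, and a blocked set. The latter has $4c_2-e_1$ points for $i=1$ and $2c_1-e_2$ points for $i=2$. Write
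\[ \chi(\II_{X_1}\otimes F_{t-2})=N_1+\rho e_1,\qquad \chi(\II_{X_2}\otimes F_{t-3})=N_2+\rho e_2 , \]
where $N_1,N_2$ do not depend on $e_1,e_2$. By (\ref{horace}), $N_1+N_2=\chi-\tau$.

The difference $N_1-N_2$ is an affine function of $c_1$, with slope $-4\rho t+O(1)$, and it is $O(t^2)$ at $c_1=c/2$. So we can choose $c_1,c_2=t^2/12+O(t)$ with $N_1-N_2=O(t)$. Then $N_i=-\tau/2+O(t)$.

If $F=\OO$, choose $e_i=-N_i$. If $\rho=3$, then $|\chi|\ge2B+6$ by Lemma \ref{gap}. In this case choose $e_i$ so that $N_i+3e_i$ has the sign of $\chi$ and absolute value between $B$ and $B+2$. In both cases $e_i$ is positive and of order $t^{3/2}$, so there are enough conics for all our choices.

\vspace{2mm}

\noindent{\em The residual.} The configuration $X_1$ is $(t-2)$-admissible and $X_2$ is $(t-3)$-admissible. If $\rho=3$, Theorem \ref{interp} shows that $\Res\KK_0\otimes F_{t-2}$ is natural. Its Euler characteristic has the sign of $\chi$ and is smaller in absolute value. If $F=\OO$, each $X_i$ has at least $e_i\ge2B$ points in blocks of size at most three. So the residual term is acyclic, by Remark \ref{scalar}.

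\vspace{2mm}

\noindent{\em The trace.} A conic with general decoration meets $Q$ in four points. At each of them $\Tr\KK_0$ is defined by a line in the fibre of $W$. These four lines are general, since $\iota_1$ can be prescribed at four points of the conic. So, in studying the trace, we may specialize each such line to either summand of $W$.

There are $\frac23t^2+O(t^{3/2})$ points of this kind and $O(t^{3/2})$ other points, while $f(x,y)=\frac13t^2+O(t^{3/2})$. Hence $\Tr\KK_0\otimes F_t$ specializes to
\[ (\II_{Z_1}\otimes A_{x,y})\oplus(\II_{Z_2}\otimes A_{x,y})\qquad\text{with } |Z_1|=f(x,y). \]
Each $Z_i$ is the union of a general blocked set and of satellites lying on eight vertical lines, at most $t/4$ on each. By Proposition \ref{trace}, the first summand is acyclic and the second is natural.

Thus both outer terms of (\ref{horace}) are natural for general $\KK_0$, and their Euler characteristics do not have opposite signs. Hence $\KK_0\otimes F_t$ is natural. \qed

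\begin{thm}\label{main}
For $p$ large, the general $[E]\in M(p)$ has the resolution described in Theorem A.
\end{thm}

\noindent{\bf Proof.} By Propositions \ref{smoothing} and \ref{ranktwo} and semicontinuity, $E\otimes F_t$ is natural for all $t\ge t_1$. We have
\[ \chi(E(t))=(2t+3)\left(\tfrac16(t+1)(t+2)-p\right). \]
For $p$ large this is negative at $t=t_1+1$. So Proposition \ref{criterion} applies, and $s$ is as in Theorem A. The values of $a_1-b_0$ and $a_2-b_1$ follow from $\chi(E\otimes F_t)=\chi(F_t)+\chi(F_{t-1})-p(2v+\rho)$, together with
\[ \chi(\Omega(t+1))=\tfrac12t(t+2)(t+3),\qquad \chi(T(t-1))=\tfrac12(t+1)(t+2)(t+4). \]
Finally $b_2$ is determined by $\operatorname{rk}E=2$. \qed

\begin{rem}
Inequality (\ref{known}) says that $a_1-b_0<0$. For large $p$ outside that range, Theorem A gives $b_0=0$. So the sections of degree $s$ generate $H^0_*(E)$, and the general section of $E(s)$ vanishes on a smooth curve.
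\end{rem}

\end{document}
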